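\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sh}{\hat{s}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prop*}{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title{Arc Algebras and Bottom Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E05, 11P84, 05A17, 20C30, 14E18}

\begin{document}

\begin{abstract}
The $j$-bottom Schur function of a partition consists of the $j$ lowest
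degrees in the power sum expansion of its Schur function. Clifford and
Stanley showed that for $j=1$ the dimensions of the span of these
functions are the Rogers-Ramanujan numbers. They conjectured a basis for
$j=2$ and observed that the pattern breaks down for $j=3$. We prove their
conjecture, we give a basis and a closed dimension formula for $j=3$, and
we show that the pattern holds asymptotically for every $j$. The upper
bounds come from the equations of arcs on the double and the triple point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The irreducible characters $\chi^\lambda$ of the symmetric group appear as
the coefficients in the expansion
\[
  s_\lambda=\sum_\nu \chi^\lambda(\nu)\,\frac{p_\nu}{z_\nu}
\]
of the Schur functions in terms of power sums. If every $p_i$ is given
degree one, then the lowest degree in this expansion is the \emph{rank} of
$\lambda$, the side of its Durfee square. The terms of lowest degree form
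the \emph{bottom Schur function} $\sh_\lambda$, which Stanley
\cite{stanley} introduced in his work on minimal border strip
decompositions. Clifford and Stanley \cite{clifford_stanley} found that the
span of the $\sh_\lambda$ has a basis indexed by the partitions whose
length $\ell(\lambda)$ equals their rank. By the Rogers-Ramanujan identity,
its dimension in weight $n$ is therefore the number of partitions of $n$
into parts congruent to $1$ or $4$ modulo $5$.\\

In the same paper they define, for $j\geq 1$, the \emph{$j$-bottom Schur
function}
\[
  \sh^j_\lambda=\sum_{\ell(\nu)\leq \rank\lambda+j-1}
  \chi^\lambda(\nu)\,\frac{p_\nu}{z_\nu}.
\]
We write $B^j_n$ for the $\Q$-span of the $\sh^j_\lambda$ with
$\lambda\vdash n$, and $B^j=\bigoplus_n B^j_n$. The natural candidate for
indexing a basis is
\[
  \PP_j=\{\lambda\,;\ \ell(\lambda)\leq\rank\lambda+j-1\}.
\]
Conjecture~6.1 of \cite{clifford_stanley}, based on computations for
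$n\leq 14$, states that this works for $j=2$. For $j=3$ the computed
dimensions are too large, and no formula is proposed. In this paper we
settle both cases.\\

Let us explain where arcs come in. The ring of symmetric functions
$\Lambda=\Q[p_1,p_2,\ldots]$ is the coordinate ring of the space of arcs
\[
  P(t)=p_1+p_2t+p_3t^2+\cdots
\]
on the affine line. The coefficients of $P(t)^a$ generate the ideal $\ai_a$
of the arcs which lie on the $a$-fold point. For $a=2$ and $a=3$ these
coefficients turn out to be linear combinations of Schur functions of rank
one. Every such factor thus lowers the rank of an element of $\Lambda$
relative to its degree. This makes suitable products of $\ai_2$ and $\ai_3$
orthogonal to $B^j$ and bounds its dimension from above. A lower bound
follows from the factorization of supersymmetric Schur functions. For $j=2$
the two bounds meet. We use the notation $(q)_m=(1-q)\cdots(1-q^m)$ and the
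Rogers-Ramanujan products
\[
  G=\prod_{\substack{i\geq1\\ i\equiv 1,4 \bmod 5}}\frac{1}{1-q^i},\qquad
  H=\prod_{\substack{i\geq1\\ i\equiv 2,3 \bmod 5}}\frac{1}{1-q^i}.
\]

\begin{Thm*}
The functions $\sh^2_\lambda$ with $\ell(\lambda)\leq\rank\lambda+1$ form a
basis of $B^2$. This space is the orthogonal complement of the ideal
$\ai_3+\ai_2^2$, and
\[
  \sum_{n\geq0}\dim B^2_n\, q^n=\frac{G-qH}{1-q}.
\]
\end{Thm*}

The coefficients of $P^4$ are not all of rank one, but those of
$P^4-(P')^2$ are. The correction term accounts precisely for the excess
observed by Clifford and Stanley.

\begin{Thm*}
A basis of $B^3$ is given by the $\sh^3_\lambda$ with
$\ell(\lambda)\leq\rank\lambda+2$, together with the $\sh_\mu$ such that
$\ell(\mu)=\rank\mu$ and two consecutive parts of $\mu$ differ by at most
one. Consequently
\[
  \sum_{n\geq0}\dim B^3_n\, q^n=
  \frac{(1+q^2)G-(q+2q^2)H}{(1-q)(1-q^2)}
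  +G-\sum_{r\geq0}\frac{q^{2r^2-r}}{(q)_r}.
\]
\end{Thm*}

For $j\geq4$ we do not obtain the exact dimension, but we determine its
asymptotic behaviour.

\begin{Thm*}
For every $j\geq1$ the $\sh^j_\lambda$ with $\lambda\in\PP_j$ are linearly
independent. They span $B^j$ if and only if $j\leq2$. As $n\to\infty$ we
have
\[
  \dim B^j_n\ \sim\ \#\{\lambda\in\PP_j\,;\ |\lambda|=n\}\ \sim\
  \frac{1}{(j-1)!}\left(\frac{(3-\sqrt5)\sqrt{15\,n}}{2\pi}\right)^{j-1}
  \dim B^1_n .
\]
\end{Thm*}

If all Schur functions are truncated in the same degree, there is no excess
at all, and the same arguments give the following (see
Proposition~\ref{prop:table}).

\begin{Prop*}
Consider the submatrix $(\chi^\lambda(\nu))$ of the character table of
$S_n$ given by $\rank\lambda\geq r$ and $\ell(\nu)\leq d$. The rows with
$\ell(\lambda)\leq d$ form a basis of its row space.
\end{Prop*}

The proof of the case $j=1$ in \cite{clifford_stanley} identifies
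$\sh_\lambda$ with a minor of a Jacobi-Trudi matrix and then applies the
Littlewood-Richardson rule. Later work treats the lowest degree of Schur's
$Q$-functions \cite{cdty}; we are not aware of earlier progress for
$j\geq2$. The Hilbert-Poincar\'e series of the arc algebras $\Lambda/\ai_a$
themselves are known: they are the Andrews-Gordon series, see Feigin and
Stoyanovsky \cite{feigin_stoyanovsky} and Bruschek, Mourtada and Schepers
\cite{bms}. The passage to symmetric polynomials and the filtration by
diagonals that we use for our upper bound are due to
\cite{feigin_stoyanovsky}. The other main ingredients are Andrews' Durfee
dissection \cite{andrews_durfee} and the factorization theorem of Berele
and Regev \cite{berele_regev}.\\

The paper is organized as follows. In Section~\ref{sec:arcs} we translate
the rank of a symmetric function into vanishing conditions along diagonals.
Section~\ref{sec:hp} bounds the Hilbert-Poincar\'e series of the spaces
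defined by such conditions. In Section~\ref{sec:partitions} we interpret
these bounds in terms of partitions. The main results are proved in
Section~\ref{sec:main}. The identities for Schur functions that we need are
stated in an appendix (Section~\ref{appendix}).

\section{Symmetric functions and arcs}\label{sec:arcs}

The ring $\Lambda=\Q[p_1,p_2,\ldots]$ carries two gradings: $p_i$ has
\emph{weight} $i$ and \emph{degree} $1$. We denote by $\Lambda^d$ the part
of degree $d$, by $\pi_d$ the projection onto it, and we put
$\pi_{\leq d}=\pi_0+\cdots+\pi_d$. The scalar product is the usual one, for
which $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\nu$ and the Schur
functions are orthonormal. It is applied coefficientwise to power series
over $\Lambda$.

Let $W_r$ be the span of the Schur functions of rank $r$, and let
\[
  I_r=W_r\oplus W_{r+1}\oplus\cdots,
\]
with $I_r=\Lambda$ for $r\leq0$. By definition
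$B^j=\sum_r\pi_{\leq r+j-1}W_r$. The component of degree $d$ of
$\sh^j_\lambda$ is $\pi_ds_\lambda$ if $\rank\lambda\geq d-j+1$, and zero
otherwise. Hence
\begin{equation}\label{eq:hull}
  B^j\subseteq\bigoplus_{d\geq0}\pi_d(I_{d-j+1}).
\end{equation}

We put
\[
  X(t)=\sum_{i\geq1}\frac{p_i}{i}\,t^i,\qquad
  P(t)=X'(t)=\sum_{i\geq1}p_it^{i-1}.
\]
Let $\Sym_d$ be the ring of symmetric polynomials in $t_1,\ldots,t_d$ over
$\Q$, and let $\Delta=\prod_{i<k}(t_i-t_k)$. The \emph{weight} of a
homogeneous element of $\Sym_d$ is its degree plus $d$.

\begin{Def}
For $y\in\Lambda$ we define
\[
  \Phi_d(y)=\langle y,P(t_1)\cdots P(t_d)\rangle\in\Sym_d .
\]
If $F\in\Sym_d$ and $\nu=(\nu_1\geq\cdots\geq\nu_m)$ is a partition of $d$,
then $F|_\nu\in\Q[u_1,\ldots,u_m]$ is obtained by putting $\nu_a$ of the
variables equal to $u_a$, for $1\leq a\leq m$.
\end{Def}

We have $\Phi_d(p_\mu)=0$ unless $\ell(\mu)=d$, and in that case
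\[
  \Phi_d(p_\mu)=\mu_1\cdots\mu_d\sum_{\sigma\in S_d}
  t_{\sigma(1)}^{\mu_1-1}\cdots t_{\sigma(d)}^{\mu_d-1}.
\]
Thus $\Phi_d(y)$ only depends on $\pi_dy$, and $\Phi_d$ restricts to a
weight preserving linear isomorphism $\Lambda^d\to\Sym_d$. The formula also
shows that $\Phi_d(y)$ is the coefficient of $c_1\cdots c_d$ in the value
of $y$ at the arc
\begin{equation}\label{eq:arc}
  X(u)=\sum_{l=1}^d\frac{c_l\,u}{1-t_lu},\qquad\text{that is,}\qquad
  \frac{p_i}{i}=\sum_{l=1}^dc_lt_l^{i-1}.
\end{equation}
Finally we note that
\begin{equation}\label{eq:restriction}
  \Phi_d(y)|_\nu=\langle y,P(u_1)^{\nu_1}\cdots P(u_m)^{\nu_m}\rangle .
\end{equation}

\begin{Lem}\label{lem:products}
A product of $m$ elements of $W_0\oplus W_1$ is orthogonal to $I_{m+1}$.
\end{Lem}

\begin{proof}
By Proposition~\ref{prop:giambelli} the space $W_0\oplus W_1$ is spanned by
the coefficients of $\exp(X(z)-X(w))$. By formula (\ref{eq:evaluation}) and
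Theorem~\ref{thm:berele_regev}, the product
$\prod_{i=1}^m\exp(X(z_i)-X(w_i))$ is orthogonal to every Schur function of
rank larger than $m$.
\end{proof}

Define series $E_a(t)\in\Lambda[[t]]$ by
\[
  \exp\bigl(X(t+\varepsilon/2)-X(t-\varepsilon/2)\bigr)
  =\sum_{a\geq0}E_a(t)\,\varepsilon^a .
\]
Their coefficients lie in $W_0\oplus W_1$. The exponent equals
$\varepsilon P+\varepsilon^3P''/24+\cdots$, so $E_a$ is $P^a/a!$ plus terms
of lower degree, and
\[
  E_1=P,\qquad E_2=\frac{P^2}{2},\qquad E_3=\frac{P^3}{6}+\frac{P''}{24},
  \qquad E_4=\frac{P^4+PP''}{24}.
\]
(Under the boson-fermion correspondence these are the familiar fields which
are bilinear in the fermions.) Since $24E_4-E_2''=P^4-(P')^2$, we obtain:

\begin{Lem}\label{lem:hooks}
The coefficients of $P$, $P^2$, $P^3$ and $P^4-(P')^2$ lie in $W_1$.
\end{Lem}

For $r\geq2$ and $F\in\Sym_r$ we write
\[
  \partial F=\frac{\partial^2F}{\partial t_1\,\partial t_2}
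  (u,u,t_3,\ldots,t_r).
\]

\begin{Prop}\label{prop:vanishing}
Let $y\in I_r$ and let $\nu$ be a partition of $d$.
\begin{itemize}
\item[(1)] If $\sum_a\lceil\nu_a/3\rceil<r$, then $\Phi_d(y)|_\nu=0$. In
particular $\pi_dy=0$ for $d<r$.
\item[(2)] If $\pi_ey=0$ for all $e<d$ and $\ell(\nu)<r$, then
$\Phi_d(y)|_\nu=0$.
\item[(3)] If $r\geq2$, then
$\Phi_{r+2}(y)(u,u,u,u,t_3,\ldots,t_r)=\partial\Phi_r(y)$.
\end{itemize}
\end{Prop}

\begin{proof}
The series $P^a$ is a product of $\lceil a/3\rceil$ factors $P$, $P^2$ or
$P^3$. So (1) follows from (\ref{eq:restriction}) and the two lemmas. In
the situation of (2) we may replace $P(u_a)^{\nu_a}$ by
$\nu_a!\,E_{\nu_a}(u_a)$ in (\ref{eq:restriction}), since this changes the
product only in degrees less than $d$. Then we apply
Lemma~\ref{lem:products}. For (3) we use that $y$ is orthogonal to
\[
  \bigl(P(u)^4-P'(u)^2\bigr)P(t_3)\cdots P(t_r),
\]
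a product of $r-1$ series with coefficients in $W_1$.
\end{proof}

The bottom Schur functions have a simple form in these terms.

\begin{Prop}\label{prop:bottom}
Let $\mu=(r+\alpha_1,\ldots,r+\alpha_r)$ be a partition of length and rank
$r\geq1$. Then
\[
  \Phi_r(\sh_\mu)=\pm\,\Delta^2\,s_\alpha(t_1,\ldots,t_r).
\]
Moreover $\Phi_r(W_r)=\Phi_r(I_r)=\Delta^2\Sym_r$.
\end{Prop}

\begin{proof}
All entries of the Jacobi-Trudi matrix $(h_{\mu_i-i+k})_{1\leq i,k\leq r}$
have positive index, and $h_m$ is $p_m/m$ plus terms of higher degree.
Hence $\sh_\mu$ is obtained from its determinant by replacing $h_m$ by
$p_m/m$. At the arc (\ref{eq:arc}) with $d=r$ it takes the value
\[
  \det\Bigl(\sum_l t_l^{\mu_i-i}\,c_l\,t_l^{k-1}\Bigr)
  =c_1\cdots c_r\,\det\bigl(t_l^{\alpha_i+r-i}\bigr)
  \det\bigl(t_l^{k-1}\bigr).
\]
This gives the first claim and the inclusion
$\Delta^2\Sym_r\subseteq\Phi_r(W_r)$. For $r\geq2$ the elements of
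$\Phi_r(I_r)$ vanish at $t_1=t_2$ by Proposition~\ref{prop:vanishing}(1),
and a symmetric polynomial with this property is divisible by $\Delta^2$.
\end{proof}

\section{Hilbert-Poincar\'e series and vanishing on diagonals}\label{sec:hp}

For a vector space $V=\bigoplus_nV_n$ graded by the weight we put
$\HP_V=\sum_n\dim V_n\,q^n$. Inequalities between power series are meant
coefficientwise. For a partition $\nu$ with conjugate $\nu'$ and with
$m_i(\nu)$ parts equal to $i$, let
\[
  A_\nu=\frac{q^{(\nu_1')^2+(\nu_2')^2+\cdots}}{\prod_{i\geq1}(q)_{m_i(\nu)}}.
\]
If $N$ is a set of partitions of $d$, we define
\[
  V(N)=\{F\in\Sym_d\,;\ F|_\nu=0\text{ for all }\nu\vdash d
  \text{ with }\nu\notin N\}.
\]
The next proposition rests on the argument of Feigin and Stoyanovsky
\cite{feigin_stoyanovsky}. We include the proof because we need it for an
arbitrary set $N$.

\begin{Prop}\label{prop:filtration}
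$\HP_{V(N)}\leq\sum_{\nu\in N}A_\nu$.
\end{Prop}

\begin{proof}
We order the partitions of $d$ lexicographically. Let $F\in\Sym_d$ satisfy
$F|_\mu=0$ for all $\mu>\nu$. We claim that $F|_\nu$ is divisible by
\[
  D_\nu=\prod_{a<b}(u_a-u_b)^{2\min(\nu_a,\nu_b)}.
\]
Fix $a<b$, so that $\nu_a\geq\nu_b$. Let $\Psi$ be the polynomial obtained
from $F$ by the substitution which defines $F|_\nu$, except that the
variables of the $b$th group are kept free; call them
$x_1,\ldots,x_{\nu_b}$. Putting $x_1=u_a$ in $\Psi$ gives $F|_\mu$, up to
the names of the variables. Here $\mu$ arises from $\nu$ by replacing
$\nu_a$ by $\nu_a+1$, and $\nu_b$ by $\nu_b-1$ parts equal to $1$. Since
$\mu>\nu$, we have $\Psi|_{x_1=u_a}=0$. We differentiate this identity with
respect to $u_a$. By the symmetry of $F$ the result is
\[
  (\nu_a+1)\,\frac{\partial\Psi}{\partial x_1}\Big|_{x_1=u_a}=0 .
\]
Hence $(x_1-u_a)^2$ divides $\Psi$, and so does $\prod_i(x_i-u_a)^2$.
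Putting all $x_i$ equal to $u_b$ proves the claim.

Now filter $V(N)$ by the subspaces
$V^\nu=\{F\in V(N)\,;\ F|_\mu=0\text{ for all }\mu>\nu\}$. The kernel of
$F\mapsto F|_\nu$ on $V^\nu$ is the next smaller step of the filtration,
and it is zero for the smallest partition $\nu=(1^d)$. The image is zero if
$\nu\notin N$. In general it consists of products of $D_\nu$ with
polynomials that are symmetric in those $u_a$ which belong to equal parts
of $\nu$. Since
\[
  d+\deg D_\nu=\sum_{a,b}\min(\nu_a,\nu_b)=\sum_i(\nu_i')^2,
\]
the Hilbert-Poincar\'e series of the image is at most $A_\nu$.
\end{proof}

\begin{Cor}\label{cor:upper}
For every $j\geq1$ we have
\[
  \HP_{B^j}\leq\sum_\nu A_\nu,
\]
where the sum runs over all partitions $\nu$ with
$\sum_a\lfloor2\nu_a/3\rfloor\leq j-1$.
\end{Cor}

\begin{proof}
Let $N_d$ be the set of partitions of $d$ which satisfy this condition. We
have $\lceil m/3\rceil=m-\lfloor2m/3\rfloor$ for every integer $m$. So any
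other partition $\nu$ of $d$ has $\sum_a\lceil\nu_a/3\rceil<d-j+1$, and
Proposition~\ref{prop:vanishing}(1) gives
$\Phi_d(I_{d-j+1})\subseteq V(N_d)$. Now use (\ref{eq:hull}) and
Proposition~\ref{prop:filtration}.
\end{proof}

\section{Partitions and successive Durfee squares}\label{sec:partitions}

Let $\lambda$ be a partition and let $n_1$ be its rank. The rows below the
Durfee square form a partition, whose rank we call $n_2$. Continuing in
this way we obtain the sides $n_1\geq n_2\geq\cdots$ of the
\emph{successive Durfee squares} of $\lambda$. We denote the conjugate of
the partition $(n_1,n_2,\ldots)$ by $\nu(\lambda)$. Every row of $\lambda$
meets exactly one of the squares, and therefore
\[
  |\nu(\lambda)|=\ell(\lambda),\qquad \ell(\nu(\lambda))=\rank\lambda .
\]

\begin{Prop}[Andrews \cite{andrews_durfee}]\label{prop:durfee}
The generating series of the partitions $\lambda$ with $\nu(\lambda)=\nu$
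is $A_\nu$.
\end{Prop}

Indeed, to the right of the first square there is an arbitrary partition
with at most $n_1$ rows. To the right of the $(i+1)$st square there is an
arbitrary partition with at most $n_{i+1}$ rows and at most $n_i-n_{i+1}$
columns. The product of the corresponding generating series telescopes to
$\prod_i1/(q)_{n_i-n_{i+1}}$.

In particular, the generating series of $\PP_j$ equals
\begin{equation}\label{eq:L}
  L_j=\sum_{|\nu|-\ell(\nu)\leq j-1}A_\nu
  =\sum_{r\geq0}\frac{q^{r^2}}{(q)_r}\qbin{r+j-1}{j-1},
\end{equation}
where the Gaussian binomial coefficient counts the rows below the first
Durfee square. Put
\[
  G_k=\sum_{m\geq0}\frac{q^{m^2+km}}{(q)_m}.
\]
The Rogers-Ramanujan identities say that $G_0=G$ and $G_1=H$ (see Chapter~7
of \cite{andrews_book}), and a shift of the summation index gives
\begin{equation}\label{eq:recursion}
  G_k=G_{k+1}+q^{k+1}G_{k+2}.
\end{equation}
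Expanding the Gaussian binomial coefficients in (\ref{eq:L}) and using
$qG_2=G-H$, we find
\begin{equation}\label{eq:L23}
  L_2=\frac{G-qH}{1-q},\qquad
  L_3=\frac{(1+q^2)G-(q+2q^2)H}{(1-q)(1-q^2)}.
\end{equation}

We will need one more family of partitions, namely
\[
  \QQ=\{\mu\,;\ \ell(\mu)=\rank\mu\text{ and }\mu_i-\mu_{i+1}\leq1
  \text{ for some }i<\ell(\mu)\}.
\]
The partitions of length and rank $r$ have generating series
$q^{r^2}/(q)_r$. Those which are not in $\QQ$ are obtained from arbitrary
ones by adding $(2r-2,\ldots,2,0)$. So the elements of rank $r$ in $\QQ$
have generating series
\begin{equation}\label{eq:Q}
  \frac{q^{r^2}-q^{2r^2-r}}{(q)_r}.
\end{equation}

\section{The span of the $j$-bottom Schur functions}\label{sec:main}

Before giving the proofs we look at the case $j=2$, $n=5$. The four
partitions of $5$ in $\PP_2$ give
\begin{align*}
  \sh^2_{5}&=\tfrac15p_5+\tfrac14p_4p_1+\tfrac16p_3p_2,\\
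  \sh^2_{41}&=-\tfrac15p_5-\tfrac16p_3p_2,\\
  \sh^2_{32}&=-\tfrac14p_4p_1+\tfrac16p_3p_2
     -\tfrac16p_3p_1^2+\tfrac18p_2^2p_1,\\
  \sh^2_{221}&=\tfrac14p_4p_1-\tfrac16p_3p_2
     -\tfrac16p_3p_1^2+\tfrac18p_2^2p_1 .
\end{align*}
There are five monomials of weight $5$ and degree at most $3$, but all of
$B^2_5$ is orthogonal to the coefficient $3p_3p_1^2+3p_2^2p_1$ of $P^3$.
Equivalently,
\[
  \Phi_3(s_{32})=\Phi_3(s_{221})=t_1t_2+t_1t_3+t_2t_3-t_1^2-t_2^2-t_3^2
\]
vanishes for $t_1=t_2=t_3$. The four functions above are independent, so
they form a basis. For instance
\[
  \sh^2_{311}=\tfrac15p_5
  =-\sh^2_5-2\,\sh^2_{41}-\tfrac12\sh^2_{32}+\tfrac12\sh^2_{221}.
\]
Note that this relation involves partitions of different ranks. In contrast
to the case $j=1$, the space $B^j$ is not the direct sum of the
contributions of the individual ranks. The following lemma isolates the
smallest rank which occurs in a relation.

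\begin{Lem}\label{lem:key}
Let $1\leq r\leq d$ and let $y=\sum_\lambda c_\lambda s_\lambda\in I_r$
satisfy $\pi_{\leq d}\,y=0$. Assume that $\ell(\lambda)\leq d$ for every
$\lambda$ of rank $r$ with $c_\lambda\neq0$. Then $y\in I_{r+1}$.
\end{Lem}

\begin{proof}
We take two sets $Z=(z_1,\ldots,z_r)$ and $W=(w_1,\ldots,w_r)$ of $r$
variables and substitute $p_i\mapsto\sum_k(z_k^i-w_k^i)$. By
Theorem~\ref{thm:berele_regev},
\[
  y[Z-W]=\prod_{i,k}(z_i-w_k)\cdot Y,\qquad
  Y=\sum_{\rank\lambda=r}c_\lambda\,s_\alpha(Z)\,s_\beta(-W),
\]
where $\alpha_i=\lambda_i-r$ and $\beta_i=\lambda'_i-r$ for $1\leq i\leq r$.

We view these as polynomials in $W$ over the field $\Q(Z)$, and we compare
their orders of vanishing at the point $W=Z$. The image of every $p_i$
vanishes there. Since $\pi_{\leq d}\,y=0$, the order of $y[Z-W]$ is at least
$d+1$. The product $\prod_{i,k}(z_i-w_k)$ has order exactly $r$. Hence $Y$
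has order at least $d-r+1$.

On the other hand $\beta_1=\ell(\lambda)-r\leq d-r$ for all $\lambda$ which
occur in $Y$. The dual Jacobi-Trudi identity expresses $s_\beta$ as a
determinant of size $\beta_1$ in the elementary symmetric polynomials. So
$Y$ is a polynomial of degree at most $d-r$ in
\[
  e_1(W)-e_1(Z),\ \ldots,\ e_r(W)-e_r(Z),
\]
with coefficients in $\Q(Z)$. These $r$ functions are local coordinates at
$W=Z$, because their Jacobian determinant is the Vandermonde determinant up
to sign. A nonzero polynomial of degree at most $d-r$ in local coordinates
has order at most $d-r$. Thus $Y=0$.

The products $s_\alpha(Z)s_\beta(-W)$ with $\ell(\alpha),\ell(\beta)\leq r$
are linearly independent, and the pair $(\alpha,\beta)$ determines
$\lambda$. We conclude that $c_\lambda=0$ for all $\lambda$ of rank $r$.
\end{proof}

\begin{Prop}\label{prop:independence}
For every $j\geq1$ the $\sh^j_\lambda$ with $\lambda\in\PP_j$ are linearly
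independent. In particular $\HP_{B^j}\geq L_j$.
\end{Prop}

\begin{proof}
Suppose that $\sum_{\lambda\in\PP_j}c_\lambda\sh^j_\lambda=0$ is a
nontrivial relation, which we may take homogeneous of positive weight. Let
$r$ be the smallest rank of a partition with $c_\lambda\neq0$, and put
$d=r+j-1$. For all $\lambda$ in the relation, $\sh^j_\lambda$ and
$s_\lambda$ agree up to degree $d$. Hence $y=\sum c_\lambda s_\lambda$
satisfies the assumptions of Lemma~\ref{lem:key}. So $y\in I_{r+1}$, which
contradicts the choice of $r$.
\end{proof}

\subsection{The conjecture of Clifford and Stanley}

Recall that $\ai_a$ is the ideal of $\Lambda$ generated by the coefficients
of $P(t)^a$.

\begin{Thm}\label{thm:two}
The $\sh^2_\lambda$ with $\lambda\in\PP_2$ form a basis of $B^2$. We have
\[
  B^2=(\ai_3+\ai_2^2)^\perp\qquad\text{and}\qquad
  \HP_{B^2}=\frac{G-qH}{1-q}.
\]
\end{Thm}

\begin{proof}
The conditions $\sum_a\lfloor2\nu_a/3\rfloor\leq1$ and
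$|\nu|-\ell(\nu)\leq1$ both say that $\nu$ is of the form $(1^d)$ or
$(2,1^{d-2})$. So Corollary~\ref{cor:upper} and (\ref{eq:L}) give
$\HP_{B^2}\leq L_2$. Together with Proposition~\ref{prop:independence} and
(\ref{eq:L23}) this proves the first and the last assertion.

By (\ref{eq:restriction}), an element $y\in\Lambda^d$ is orthogonal to
$\ai_3+\ai_2^2$ if and only if $\Phi_d(y)$ vanishes whenever three
variables coincide and whenever two disjoint pairs of variables coincide.
This means that $\Phi_d(y)\in V(N_d)$, with $N_d$ as in the proof of
Corollary~\ref{cor:upper}. That proof shows that $(\ai_3+\ai_2^2)^\perp$
contains $B^2$ and has Hilbert-Poincar\'e series at most $L_2$. Hence the
two spaces are equal.
\end{proof}

The same two bounds give the statement about the character table from the
introduction.

\begin{Prop}\label{prop:table}
Let $r,d\geq1$. The $\pi_{\leq d}\,s_\lambda$ with $\rank\lambda\geq r$ and
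$\ell(\lambda)\leq d$ form a basis of $\pi_{\leq d}\,I_r$.
\end{Prop}

\begin{proof}
They are independent by Lemma~\ref{lem:key}, applied to the smallest rank
in a relation. Now filter $\pi_{\leq d}\,I_r$ by the lowest degree which
occurs in an element. By Proposition~\ref{prop:vanishing}(2), the map
$\Phi_e$ embeds the $e$th graded piece into
$V(\{\nu\vdash e\,;\ \ell(\nu)\geq r\})$. So the Hilbert-Poincar\'e series of
$\pi_{\leq d}\,I_r$ is at most the sum of the $A_\nu$ with $|\nu|\leq d$ and
$\ell(\nu)\geq r$. By Proposition~\ref{prop:durfee} this is the generating
series of the partitions in the statement.
\end{proof}

\subsection{The case $j=3$}

The involution $p_i\mapsto-p_i$ sends $s_\lambda$ to
$(-1)^{|\lambda|}s_{\lambda'}$, and conjugation preserves the rank. We will
use this in the following form:
\begin{equation}\label{eq:parity}
  \text{the parts of even and of odd degree of any $y\in W_r$ lie in $W_r$.}
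\end{equation}
Our first aim is to show that $B^3$ contains all bottom Schur functions.
The main point is the next lemma.

\begin{Lem}\label{lem:inclusion}
For $r\geq1$ we have $\pi_{r+1}W_{r+1}\subseteq\pi_{r+1}W_r$.
\end{Lem}

\begin{proof}
Let $\theta$ be a linear form on $\Sym_{r+1}$ which vanishes on
$\Phi_{r+1}(W_r)$. In view of Proposition~\ref{prop:bottom} we have to show
that $\theta$ vanishes on $\Delta^2\Sym_{r+1}$. We write $\Delta_l$ for the
Vandermonde product of the variables $t_m$ with $m\neq l$, and
\[
  \sigma_b=\sum_{l=1}^{r+1}t_l^b\,\Delta_l^2\in\Sym_{r+1}.
\]

\textit{Step 1. A generating series for $\Phi_{r+1}(W_r)$.}
By Proposition~\ref{prop:giambelli}, the space $W_r$ is spanned by the
coefficients of $\det(E(z_i,w_k))_{1\leq i,k\leq r}$. With
$X[z,w]=(X(z)-X(w))/(z-w)$ we have
\[
  E(z,w)=X[z,w]\,\bigl(1+\tfrac12(X(z)-X(w))+\cdots\bigr),
\]
where the dots stand for terms of degree at least two. So the part of
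degree $r+1$ of the determinant is
\begin{equation}\label{eq:next}
  \frac12\sum_{i=1}^r\bigl(X(z_i)-X(w_i)\bigr)\cdot\det(X[z_i,w_k]).
\end{equation}
We evaluate this at the arc (\ref{eq:arc}) with $d=r+1$. There
\[
  X[z,w]=\sum_l\frac{c_l}{(1-t_lz)(1-t_lw)}.
\]
Put $U(x)=\prod_{i=1}^r(1-xz_i)(1-xw_i)$. The Cauchy-Binet formula and
Cauchy's determinant (\ref{eq:cauchy}) give
\[
  \det(X[z_i,w_k])=\Delta(Z)\Delta(W)\sum_{l=1}^{r+1}\Delta_l^2
  \prod_{m\neq l}\frac{c_m}{U(t_m)}.
\]
Taking the coefficient of $c_1\cdots c_{r+1}$, we see that $\Phi_{r+1}$
maps (\ref{eq:next}) to
\[
  \frac12\,\Delta(Z)\Delta(W)\,C\sum_{l=1}^{r+1}\Delta_l^2\,\varphi(t_l),
\]
where
\[
  C=\prod_{m=1}^{r+1}\frac1{U(t_m)},\qquad
  \varphi(x)=U(x)\sum_{i=1}^r
  \Bigl(\frac{z_i}{1-xz_i}-\frac{w_i}{1-xw_i}\Bigr).
\]

\textit{Step 2. The form $\theta$ vanishes on $\sigma_b\Sym_{r+1}$ for
$0\leq b\leq2r-2$.}
We rename the variables $z_i,w_i$ as $u_1,\ldots,u_{2r}$ and apply $\theta$
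coefficientwise to power series in them. Let $T$ be the $\Q(u)$-linear map
from $\Q(u)[x]$ to the fraction field of $\Q[[u]]$ given by
$T(x^b)=\theta(C\sigma_b)$. Step~1 says that $T(\varphi)=0$.

The series $\theta(C\sigma_b)$ are symmetric in all $2r$ variables. Hence
the kernel of $T$ is stable under permutations of $u_1,\ldots,u_{2r}$. If
we exchange $z_1$ and $w_1$ in $\varphi$ and subtract the result from
$\varphi$, we obtain
\[
  2(z_1-w_1)\,\frac{U(x)}{(1-xz_1)(1-xw_1)}.
\]
So the kernel of $T$ contains the polynomials
\[
  \frac{U(x)}{(1-xu_a)(1-xu_{2r})},\qquad 1\leq a\leq2r-1.
\]
They have degree $2r-2$ in $x$, and evaluation at
$x=1/u_1,\ldots,1/u_{2r-1}$ shows that they are linearly independent over
$\Q(u)$. Therefore $\theta(C\sigma_b)=0$ for $0\leq b\leq2r-2$. By the
Cauchy identity,
\[
  C=\sum_{\ell(\kappa)\leq r+1}s_\kappa(t_1,\ldots,t_{r+1})\,
  s_\kappa(u_1,\ldots,u_{2r}).
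\]
As $r+1\leq2r$, the polynomials $s_\kappa(u)$ in this sum are linearly
independent. Thus $\theta(s_\kappa\sigma_b)=0$ for all $\kappa$, as claimed.

\vspace{2mm}

\textit{Step 3. The ideal $(\sigma_0,\ldots,\sigma_{2r-2})$ of $\Sym_{r+1}$
contains $\Delta^2$.}
For $r=1$ this holds because $\sigma_0=2$. Let $r\geq2$ and
$\psi(x)=\prod_l(x-t_l)$. Then $\Delta^2=\Delta_l^2\,\psi'(t_l)^2$ for every
$l$. The remainder of $\psi'(x)^2$ on division by $\psi(x)$ has the form
$\sum_{b=0}^r\gamma_bx^b$ with $\gamma_b\in\Sym_{r+1}$. Summing over $l$ we
get
\[
  (r+1)\,\Delta^2=\sum_{b=0}^r\gamma_b\,\sigma_b .
\]
Since $r\leq2r-2$, the proof is complete.
\end{proof}

\begin{Cor}\label{cor:inclusion}
$B^1\subseteq B^3$.
\end{Cor}

\begin{proof}
We must show that $\pi_rW_r\subseteq B^3$ for all $r$. This is clear for
$r=0$. It holds for $r=1$, because $p_n\in W_1$ and
$\pi_{\leq3}\,p_n=p_n$. Now let $r\geq1$ and $y\in W_r$. The sum $y'$ of
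the components of $y$ in the degrees $r+1,r+3,\ldots$ lies in $W_r$ by
(\ref{eq:parity}), and $\pi_{\leq r+2}\,y'=\pi_{r+1}y$. So $B^3$ contains
$\pi_{r+1}W_r$, and by Lemma~\ref{lem:inclusion} it contains
$\pi_{r+1}W_{r+1}$.
\end{proof}

\begin{Thm}\label{thm:three}
The $\sh^3_\lambda$ with $\lambda\in\PP_3$ and the $\sh_\mu$ with
$\mu\in\QQ$ together form a basis of $B^3$. Hence
\[
  \HP_{B^3}=\frac{(1+q^2)G-(q+2q^2)H}{(1-q)(1-q^2)}
  +G-\sum_{r\geq0}\frac{q^{2r^2-r}}{(q)_r}.
\]
\end{Thm}

\begin{proof}
All these functions lie in $B^3$ by Corollary~\ref{cor:inclusion}. By
(\ref{eq:L23}) and (\ref{eq:Q}) they are counted by the series in the
statement. We show that this series is an upper bound for $\HP_{B^3}$ and
that the functions are independent. In both steps we use that, for $r\geq2$
and $S\in\Sym_r$,
\[
  \partial(\Delta^2S)=-2\,\Bigl(\frac{\Delta^2}{(t_1-t_2)^2}\,S\Bigr)
  \Big|_{t_1=t_2=u}.
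\]
This shows that the kernel of $\partial$ on $\Delta^2\Sym_r$ is
$\Delta^4\Sym_r$.

\vspace{2mm}

\textit{Step 1. The upper bound.}
By (\ref{eq:hull}) it suffices to bound the spaces $\Phi_d(I_{d-2})$. Let
$M_d$ be the set of all $\nu\vdash d$ with $d-\ell(\nu)\leq2$. For $d\leq3$
we have $V(M_d)=\Sym_d$, which contains $\Phi_d(I_{d-2})$.

Let $d=r+2\geq4$ and consider the map $F\mapsto F|_{(4,1^{r-2})}$ on
$\Phi_d(I_r)$. By Propositions~\ref{prop:vanishing}(3) and
\ref{prop:bottom} its image is $\partial(\Delta^2\Sym_r)$. With the weight
inherited from $\Lambda$, this is isomorphic to
$\Delta^2\Sym_r/\Delta^4\Sym_r$, whose Hilbert-Poincar\'e series is
(\ref{eq:Q}).

Let $F$ be in the kernel, and let $\nu\vdash d$ with $\nu\notin M_d$. If
$\nu_1\geq4$, then $F|_\nu$ is a specialization of $F|_{(4,1^{r-2})}=0$. If
$\nu_1\leq3$, then $\sum_a\lceil\nu_a/3\rceil=\ell(\nu)<r$, and $F|_\nu=0$
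by Proposition~\ref{prop:vanishing}(1). So the kernel is contained in
$V(M_d)$. We sum over $d$ and use Proposition~\ref{prop:filtration} and
(\ref{eq:L}) to get
\[
  \HP_{B^3}\leq L_3+\sum_{r\geq2}\frac{q^{r^2}-q^{2r^2-r}}{(q)_r}.
\]
This is the required bound, since (\ref{eq:Q}) vanishes for $r=0$ and
$r=1$.

\vspace{2mm}

\textit{Step 2. Linear independence.}
Suppose that
\[
  \sum_{\lambda\in\PP_3}c_\lambda\,\sh^3_\lambda
  +\sum_{\mu\in\QQ}c'_\mu\,\sh_\mu=0
\]
is a nontrivial relation, homogeneous of positive weight. Put
\[
  y_e=\sum_{\rank\lambda=e}c_\lambda s_\lambda\in W_e,\qquad
  b_e=\sum_{\rank\mu=e}c'_\mu\,\sh_\mu\in\pi_eW_e .
\]
Let $r$ be the smallest rank of a partition with a nonzero coefficient, and
let $y=y_r+y_{r+1}+y_{r+2}\in I_r$. In the three lowest degrees the
relation reads
\begin{equation}\label{eq:degrees}
  \pi_ey=-b_e\qquad\text{for }e=r,\ r+1,\ r+2 .
\end{equation}

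We first show that $c'_\mu=0$ for all $\mu$ of rank $r$. For $r=1$ there is
no such $\mu$ in $\QQ$, so let $r\geq2$. By (\ref{eq:degrees}) and
Proposition~\ref{prop:bottom}, the polynomial $\Phi_{r+2}(y)$ vanishes as
soon as two variables coincide. Proposition~\ref{prop:vanishing}(3) then
gives $\partial\Phi_r(b_r)=0$, and hence $\Phi_r(b_r)$ is divisible by
$\Delta^4$. With the notation of Proposition~\ref{prop:bottom} this means
that
\[
  S=\sum_{\rank\mu=r}\pm\,c'_\mu\,s_\alpha(t_1,\ldots,t_r)
\]
is the product of $\Delta^2$ and a symmetric polynomial. Suppose that some
$c'_\mu$ in this sum is nonzero. The lexicographically largest exponent of
$S$ is then one of the $\alpha$ which occur. It is also the sum of
$(2r-2,\ldots,2,0)$ and a partition. So $\alpha_i-\alpha_{i+1}\geq2$ for all
$i<r$, which is impossible for $\mu\in\QQ$. This proves the claim, and in
particular $b_r=0$.

By (\ref{eq:parity}) we can choose $y'\in W_{r+1}$ with
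$\pi_{r+1}y'=b_{r+1}$ and $\pi_{r+2}y'=0$. We also choose $y''\in W_{r+2}$
with $\pi_{r+2}y''=b_{r+2}$. Then (\ref{eq:degrees}) shows that
\[
  \pi_{\leq r+2}(y+y'+y'')=0 .
\]
The component of $y+y'+y''$ in $W_r$ is $y_r$, which only involves
partitions of length at most $r+2$. Lemma~\ref{lem:key} gives $y_r=0$. Thus
all coefficients in rank $r$ vanish, contrary to the choice of $r$.
\end{proof}

The first values given by Theorems~\ref{thm:two} and \ref{thm:three} are
the following.
\[
\begin{array}{c|cccccccccccccc}
 n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
 \dim B^2_n&1&2&2&3&4&6&7&9&11&14&17&22&26&32\\
 \dim B^3_n&1&2&3&5&6&9&11&15&19&24&30&39&48&60
\end{array}
\]

\begin{Rem}
The last row agrees with the eleven values computed in Section~6 of
\cite{clifford_stanley}, except for $n=4$, where the value $4$ is printed.
The correct value is $5$, as the independent argument of
Proposition~\ref{prop:failure} confirms.
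\end{Rem}

\subsection{Arbitrary $j$}

We first check that $\PP_j$ is too small for every $j\geq3$.

\begin{Prop}\label{prop:failure}
Let $j\geq3$ and $n=j+1$. Then all the $\sh^j_\lambda$ with
$\lambda\vdash n$ are linearly independent. As $(1^n)\notin\PP_j$, the
$\sh^j_\lambda$ with $\lambda\in\PP_j$ do not span $B^j$.
\end{Prop}

\begin{proof}
Let $f^\lambda=\chi^\lambda(1^n)$. We have
$\sh^j_\lambda=s_\lambda-f^\lambda p_1^n/n!$ if $\lambda$ has rank one, and
$\sh^j_\lambda=s_\lambda$ otherwise. So a relation
$\sum c_\lambda\sh^j_\lambda=0$ means that
\[
  \sum_\lambda c_\lambda s_\lambda=\kappa\,p_1^n,\qquad
  \kappa=\frac1{n!}\sum_{\rank\lambda=1}c_\lambda f^\lambda .
\]
Since $p_1^n=\sum f^\lambda s_\lambda$, we get $c_\lambda=\kappa f^\lambda$,
and hence $\kappa\cdot n!=\kappa\sum_{\rank\lambda=1}(f^\lambda)^2$. The
last sum is smaller than $n!$, because $n\geq4$ has a partition of rank
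two. Thus $\kappa=0$ and the relation is trivial.
\end{proof}

Nevertheless, the missing part of the basis is of smaller order of
magnitude. Let $g_k(n)$ be the coefficient of $q^n$ in $G_k$, so that
$g_0(n)=\dim B^1_n$, and let $\xi=(\sqrt5-1)/2$. By a theorem of Lehner
\cite{lehner} there is a constant $\gamma>0$ such that
\begin{equation}\label{eq:lehner}
  g_0(n)\sim\gamma\,n^{-3/4}e^{2\pi\sqrt{n/15}},\qquad
  \frac{g_1(n)}{g_0(n)}\to\frac{\sin(\pi/5)}{\sin(2\pi/5)}=\xi .
\end{equation}

\begin{Thm}\label{thm:asymptotic}
Fix $j\geq1$. As $n\to\infty$, both $\dim B^j_n$ and the number of
partitions of $n$ in $\PP_j$ are asymptotic to
\[
  \frac1{(j-1)!}\left(\frac{\xi^2\sqrt{15\,n}}{\pi}\right)^{j-1}g_0(n).
\]
\end{Thm}

\begin{proof}
Every partition $\nu$ consists of a partition $\rho$ without parts equal to
$1$, followed by some number $m$ of ones. We have
$A_\nu=A_\rho\,q^{m^2+2m\ell(\rho)}/(q)_m$. Summing over $m$, we can rewrite
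Proposition~\ref{prop:independence} and Corollary~\ref{cor:upper} as
\begin{equation}\label{eq:sandwich}
  L_j=\sum_{\sum_a(\rho_a-1)\leq j-1}A_\rho\,G_{2\ell(\rho)}
  \ \leq\ \HP_{B^j}\ \leq
  \sum_{\sum_a\lfloor2\rho_a/3\rfloor\leq j-1}A_\rho\,G_{2\ell(\rho)},
\end{equation}
where all parts of $\rho$ are at least $2$. Both sums are finite. Both
contain $\rho=(2^{j-1})$, and every other $\rho$ which occurs has fewer
than $j-1$ parts.

By (\ref{eq:lehner}) we have $g_0(n+1)\sim g_0(n)$. Since $1-\xi=\xi^2$, the
recursion (\ref{eq:recursion}) gives $g_k(n)\sim\xi^kg_0(n)$ by induction
on $k$. Next, let a sequence satisfy
$a(n)\sim\gamma'n^{\beta}e^{2\pi\sqrt{n/15}}$ with $\gamma'>0$. Comparison
with an integral shows that, for fixed $i\geq1$,
\[
  a(n)+a(n-i)+a(n-2i)+\cdots\ \sim\ \frac{\sqrt{15\,n}}{i\,\pi}\,a(n).
\]
This describes the effect of dividing a series by $1-q^i$. The denominator
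of $A_\rho$ has $\ell(\rho)$ such factors, so the coefficient of $q^n$ in
$A_\rho\,G_{2\ell(\rho)}$ is asymptotic to
\[
  \frac1{\prod_im_i(\rho)!}
  \left(\frac{\xi^2\sqrt{15\,n}}{\pi}\right)^{\ell(\rho)}g_0(n).
\]
Hence the term $\rho=(2^{j-1})$ dominates on both sides of
(\ref{eq:sandwich}).
\end{proof}

\section{Appendix: identities for Schur functions}\label{appendix}

We follow the notation of Chapter~I of \cite{macdonald}. From Sections~I.3
and I.4 of that book we use the Jacobi-Trudi identities
\[
  s_\lambda=\det(h_{\lambda_i-i+k})_{1\leq i,k\leq\ell(\lambda)}
  =\det(e_{\lambda'_i-i+k})_{1\leq i,k\leq\lambda_1},
\]
as well as Cauchy's determinant and the Cauchy identity
\begin{equation}\label{eq:cauchy}
  \det\Bigl(\frac1{1-t_iu_k}\Bigr)
  =\frac{\Delta(t)\Delta(u)}{\prod_{i,k}(1-t_iu_k)},\qquad
  \prod_{i,k}\frac1{1-t_iu_k}=\sum_\kappa s_\kappa(t)s_\kappa(u).
\end{equation}

In Frobenius notation the partitions of rank $r$ are the
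$(a_1,\ldots,a_r\,|\,b_1,\ldots,b_r)$ with $a_1>\cdots>a_r\geq0$ and
$b_1>\cdots>b_r\geq0$.

\begin{Prop}[Examples 9 and 14 in Section I.3 of
\cite{macdonald}]\label{prop:giambelli}
We have
\[
  E(z,w):=\frac{\exp(X(z)-X(w))-1}{z-w}
  =\sum_{a,b\geq0}s_{(a|b)}\,z^a(-w)^b ,
\]
and Giambelli's formula
$s_{(a_1,\ldots,a_r|b_1,\ldots,b_r)}=\det(s_{(a_i|b_k)})$ holds. In
particular the coefficients of $\det(E(z_i,w_k))_{1\leq i,k\leq r}$ span
$W_r$.
\end{Prop}

Let $Z=(z_1,\ldots,z_r)$ and $W=(w_1,\ldots,w_r)$. For $y\in\Lambda$ we
denote by $y[Z-W]$ the image of $y$ under the homomorphism
$p_i\mapsto\sum_k(z_k^i-w_k^i)$. Expanding the exponential and using
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\nu$, one finds
\begin{equation}\label{eq:evaluation}
  y[Z-W]=\Bigl\langle y,\ \prod_{k=1}^r\exp\bigl(X(z_k)-X(w_k)\bigr)
  \Bigr\rangle .
\end{equation}

\begin{Thm}[Berele and Regev \cite{berele_regev}; see also Example 23 in
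Section I.3 of \cite{macdonald}]\label{thm:berele_regev}
If $\rank\lambda>r$, then $s_\lambda[Z-W]=0$. If $\rank\lambda=r$, then
\[
  s_\lambda[Z-W]=\prod_{i,k=1}^r(z_i-w_k)\cdot
  s_\alpha(z_1,\ldots,z_r)\,s_\beta(-w_1,\ldots,-w_r),
\]
where $\alpha_i=\lambda_i-r$ and $\beta_i=\lambda'_i-r$ for $1\leq i\leq r$.
\end{Thm}

\end{document}
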